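\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Andr\'es, Fern\'andez, Ivanov,
Santisteban, Ugarte and Vassilev that the product of a line with a quaternionic
contact Einstein manifold of constant qc scalar curvature carries quaternionic
K\"ahler metrics and, in dimension eight, metrics with holonomy contained in
$Spin(7)$. The structure equations of the base are obtained from the Bianchi
identities of one $SO(3)$-connection. The quaternionic K\"ahler 2-forms are then
recognized as the curvature of an explicit connection, and the $Spin(7)$-form as
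the differential of an explicit 3-form. We also show that in dimension seven the
constancy of the qc scalar curvature is not automatic.
\end{abstract}

\title[Special holonomy metrics from qc Einstein structures]
{Quaternionic K\"ahler and Spin(7) metrics from quaternionic contact Einstein
structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The boundary at infinity of quaternionic hyperbolic space carries a distribution
of codimension three whose Levi forms are the fundamental forms of a quaternion
hermitian structure. Biquard \cite{Biq} took this as the model for
\emph{quaternionic contact (qc) structures}, and attached a canonical connection
to each compatible metric on the distribution. The curvature of this connection
singles out the \emph{qc Einstein} structures \cite{IMV}. Among them are the
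3-Sasakian manifolds and the quaternionic Heisenberg group.

De Andr\'es, Fern\'andez, Ivanov, Santisteban, Ugarte and Vassilev
\cite[Theorems~4.9 and~5.3]{AFISUV} constructed explicit quaternionic K\"ahler
metrics on the product of a line with a qc Einstein manifold, and also metrics
with holonomy in $Spin(7)$ when that manifold has dimension seven. In dimension
seven they assume that the qc scalar curvature is constant. Their families contain
the metrics of Watanabe and Mori \cite{WM} and the $Spin(7)$ metric of Bryant and
Salamon \cite{BrS}.

The proof in \cite{AFISUV} has three parts. First, the non-horizontal components
of the qc-Ricci forms are controlled by results of \cite{IMV,IV}, which rest on the
contracted Bianchi identities of the full Biquard connection. Next, a 4-form with
unknown coefficients is differentiated, and a nonlinear second order equation is
solved for each of the two holonomy groups. Finally, the quaternionic K\"ahler
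property is deduced from Swann's theorem on closed fundamental 4-forms \cite{Sw},
with an additional calculation in dimension eight. Later, Ivanov, Minchev and
Vassilev \cite{IMV2} restated the first part as the flatness of a connection on the
vertical bundle, but they derive the flatness from the same curvature results.

The purpose of this paper is to prove both theorems without these ingredients. From
qc geometry we take only the formulas \eqref{torsion} and \eqref{rho}, which hold on
every qc manifold. In Proposition~\ref{flat} we prove directly that the vertical
connection is flat, using its own two Bianchi identities. This also gives the
constancy of the qc scalar curvature $S$ above dimension seven, and it provides
local contact forms with $d\eta_i=2\omega_i+S\eta_j\wedge\eta_k$.

Each construction then reduces to one identity. In Theorem~\ref{qk} the connection
$A=2au\,\eta$ has curvature $4aF$, where $F$ is the triple of fundamental 2-forms.
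The Bianchi identity gives the holonomy reduction in all dimensions at once, and the
factor $4a$ gives the Einstein constant. In Theorem~\ref{spin} we write down a
primitive of the $Spin(7)$-form.

Several ideas are borrowed. The vertical connection is that of \cite{IMV2}.
Identifying a connection with the Levi-Civita connection through its Bianchi
identity is a familiar device for anti-self-dual Einstein 4-manifolds, see
\cite{Fine}. Lemma~\ref{hitchin} is known, cf.\ \cite{Sw,ABM}, and we prove it by
Hitchin's argument for hyperK\"ahler triples \cite[Lemma~6.8]{Hit}. For $S=0$ the
resulting equations for $dF$ appear in \cite{Fow}. Vector valued forms are used in a
similar way in \cite{BrS,SS}.

The last section is not needed for the proofs. It contains a seven dimensional qc
Einstein manifold with non-constant $S$. Thus the extra hypothesis of
\cite{AFISUV} is not redundant, contrary to \cite[Theorem~1.1]{IMV2}.

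\begin{conv}\hfill
\begin{enumerate}[a)]
\item Manifolds are connected. On a qc manifold, $X,Y,Z$ are horizontal vectors.
\item The indices $s,t$ range over $\{1,2,3\}$, and $(i,j,k)$ is a cyclic
permutation of $(1,2,3)$.
\item A letter without an index, such as $\eta$ or $F$, stands for the whole triple.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds}

This section fixes the notation and states the facts from \cite{Biq,D,IMV} on which
the proof depends.

\subsection{The Biquard connection}
Let $M$ be a manifold of dimension $4n+3$. A \emph{qc structure} on $M$ consists of
a distribution $H$ of rank $4n$ with a metric $g_H$, such that locally
$H=\ker\eta$ for a triple of 1-forms $\eta$ satisfying
\[
d\eta_s(X,Y)=2g_H(I_sX,Y).
\]
Here $I_1,I_2,I_3$ are orthogonal complex structures on $H$ with $I_iI_j=I_k$. Two
such triples $\eta$ differ by an $SO(3)$-valued function. The \emph{Reeb vector
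fields} $\xi_s$ are determined by
\begin{equation}\label{reeb}
\eta_s(\xi_t)=\delta_{st},\qquad d\eta_s(\xi_t,X)=-d\eta_t(\xi_s,X).
\end{equation}
They always exist if $n>1$. For $n=1$ their existence is part of the definition, as
in \cite{D,AFISUV}. They span the \emph{vertical space} $V$. The 2-forms $\omega_s$
are defined by $\omega_s(X,Y)=g_H(I_sX,Y)$ and $\xi_t\lrcorner\,\omega_s=0$, so that
\begin{equation}\label{bracket}
[X,Y]_V=-2\sum_s\omega_s(X,Y)\,\xi_s .
\end{equation}
The Biquard connection $\nabla$ preserves $H$, $V$ and $g_H$. On $V$ it is given by
local 1-forms $\alpha_s$ through
$\nabla\xi_i=-\alpha_j\otimes\xi_k+\alpha_k\otimes\xi_j$.

\subsection{Torsion, curvature and the Einstein condition}
Let $T$ and $R$ be the torsion and curvature of $\nabla$, and let $\{e_b\}$ be an
orthonormal basis of $H$. The \emph{qc-Ricci forms} and the \emph{normalized qc
scalar curvature} are given by
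\[
4n\rho_s=\sum_bR(\cdot,\cdot,e_b,I_se_b),\qquad
8n(n+2)S=\sum_{b,c}R(e_c,e_b,e_b,e_c).
\]
On every qc manifold one has, by \cite{Biq} and \cite[Section~3]{IMV},
\begin{gather}
T(X,Y)=-[X,Y]_V,\qquad T(\xi_s,X)\in H,\qquad T(\xi_i,\xi_j)_V=-S\xi_k,
\label{torsion}\\
2\rho_i=d\alpha_i+\alpha_j\wedge\alpha_k,\qquad
\sum_b\rho_s(e_b,I_se_b)=-4nS.\label{rho}
\end{gather}

\begin{dfn}
A qc structure is \emph{qc Einstein} if each $\rho_s|_H$ is a multiple of
$\omega_s|_H$. By \eqref{rho}, this means that $\rho|_H=-S\omega|_H$.
\end{dfn}

\subsection{Vector valued forms}
For $\mathbb R^3$-valued forms $\beta,\beta'$ put
$(\beta\times\beta')_i=\beta_j\wedge\beta'_k-\beta_k\wedge\beta'_j$. In particular,
$(\eta\times\eta)_i=2\eta_j\wedge\eta_k$. An $\mathbb R^3$-valued 1-form $\gamma$
defines an $SO(3)$-connection, with covariant differential
$D\beta=d\beta+\gamma\times\beta$ and curvature
$K=d\gamma+\frac12\gamma\times\gamma$. The Bianchi identities are
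\begin{equation}\label{bianchi}
D^2\beta=K\times\beta,\qquad DK=0.
\end{equation}
Since $\eta\circ T=d\eta+\alpha\times\eta$, formulas \eqref{torsion} and \eqref{rho}
give, cf.\ \cite{IV1},
\begin{equation}\label{general}
d\eta+\alpha\times\eta=2\omega-\tfrac S2\,\eta\times\eta,\qquad
d\alpha+\tfrac12\alpha\times\alpha=2\rho .
\end{equation}

\section{Structure equations of qc Einstein manifolds}

The next proposition is the only place where the Einstein condition is used.

\begin{prop}\label{flat}
Let $M^{4n+3}$ be qc Einstein, and if $n=1$ assume that $S$ is constant. Then $S$ is
constant for every $n$, and near each point $\eta$ can be chosen so that
\begin{equation}\label{streq}
d\eta=2\omega+\tfrac S2\,\eta\times\eta .
\end{equation}
\end{prop}

\begin{proof}
Consider the connection $\gamma=\alpha+S\eta$ on $V$. By \eqref{general},
\begin{equation}\label{start}
D\eta=2\omega+\tfrac S2\,\eta\times\eta,\qquad K|_H=2(\rho+S\omega)|_H=0 .
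\end{equation}
It is enough to show that $dS=0$ and $K=0$. Indeed, a flat connection has local
parallel frames, and in such a frame $\gamma=0$ and \eqref{start} becomes
\eqref{streq}. Put
\[
\theta_{is}(X)=K_i(X,\xi_s),\qquad \operatorname{tr}\theta=\sum_s\theta_{ss},
\qquad N_i=[\xi_j,\xi_k]_H .
\]

The first identity in \eqref{bianchi}, applied to $\eta$, reads
\[
K\times\eta=2D\omega+\tfrac12\,dS\wedge(\eta\times\eta)+S\,D\eta\times\eta .
\]
Evaluate its $s$-th component on $(X,\xi_j,\xi_k)$. The terms $\gamma\times\omega$
and $D\eta\times\eta$ contribute nothing, and
$d\omega_s(X,\xi_j,\xi_k)=-\omega_s(N_i,X)$. Hence
\[
\delta_{is}\operatorname{tr}\theta(X)-\theta_{is}(X)
=-2\omega_s(N_i,X)+\delta_{is}\,dS(X).
\]
With $\lambda=\operatorname{tr}\theta-dS|_H$ this says
\begin{equation}\label{first}
\theta_{is}(X)=\delta_{is}\lambda(X)-2g_H(N_i,I_sX).
\end{equation}

Since $K|_H=0$, the value of $DK$ on $(X,Y,Z)$ is the cyclic sum of $-K([X,Y],Z)$.
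So $DK=0$ and \eqref{bracket} give
\begin{equation}\label{second}
\sum_s\theta_{is}\wedge\omega_s=0\quad\text{on }H .
\end{equation}
On $(I_1X,I_2X,I_3X)$ this yields $\sum_s\theta_{is}(I_sX)=0$, which by
\eqref{first} means $6g_H(N_i,X)=-\lambda(I_iX)$. Therefore
\begin{equation}\label{theta}
\theta_{is}(X)=\delta_{is}\lambda(X)+\tfrac13\lambda(I_iI_sX).
\end{equation}
In particular $\theta_{ii}=\frac23\lambda$ and $\operatorname{tr}\theta=2\lambda$.
Comparing with the definition of $\lambda$ we find $\lambda=dS|_H$.

If $n=1$, then $\lambda=0$ by hypothesis. If $n>1$, take a unit vector $Y$
orthogonal to $X,I_1X,I_2X,I_3X$ and evaluate \eqref{second} on $(X,Y,I_iY)$. We get
$\theta_{ii}(X)=0$, so again $\lambda=0$. As $H+[H,H]=TM$, the function $S$ is
constant.

Now \eqref{theta} and \eqref{start} show that $X\lrcorner\,K=0$ for all horizontal
$X$. Consequently
\[
0=DK(X,I_sX,\xi_t)=-K([X,I_sX],\xi_t)=2|X|^2K(\xi_s,\xi_t),
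\]
and $K=0$.
\end{proof}

\section{Qc Einstein structures and quaternionic K\"ahler manifolds}

\subsection{A criterion for the quaternionic K\"ahler condition}
Let $(P^{4m},g)$, $m\ge2$, be an almost quaternion hermitian manifold, with local
almost complex structures $J_s$ and fundamental forms $F_s=g(J_s\cdot,\cdot)$. It is
\emph{quaternionic K\"ahler}, that is, the Levi-Civita connection $\nabla^g$
preserves its $Sp(m)Sp(1)$ structure, when there are local 1-forms $A_s$ with
\begin{equation}\label{qkdef}
\nabla^gJ_i=-A_j\otimes J_k+A_k\otimes J_j .
\end{equation}
In that case it is classical \cite{Ish}, \cite[14.39--14.40]{Bes} that for some
constant $\nu$
\begin{equation}\label{einstein}
dA+\tfrac12A\times A=-\nu F,\qquad Ric=(m+2)\,\nu\,g .
\end{equation}

\begin{lemma}\label{hitchin}
If an $\mathbb R^3$-valued 1-form $A$ satisfies $dF+A\times F=0$, then \eqref{qkdef}
holds with the same $A$.
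\end{lemma}

\begin{proof}
Both equations are preserved if $J$ is rotated by an $SO(3)$-valued function and $A$
is transformed as a connection form. Given a point $p$, we may therefore assume that
$A=0$ at $p$, and so $dF=0$ at $p$. The kernel of
\[
\Theta=F_2+\sqrt{-1}\,F_3=g\big(J_2(1-\sqrt{-1}\,J_1)\,\cdot\,,\cdot\big)
\]
is the bundle of $(0,1)$-vectors of $J_1$. For two sections $W,W'$ of this bundle,
$\Theta([W,W'],\cdot)=-d\Theta(W,W',\cdot)$ vanishes at $p$. Thus the Nijenhuis
tensor of $J_1$ vanishes at $p$. On any almost hermitian manifold, $\nabla^gJ_1$ is a
pointwise linear expression in the Nijenhuis tensor and $dF_1$
\cite[Chapter~IX, Proposition~4.2]{KN}. Hence $\nabla^gJ_1=0$ at $p$, and the same
argument applies to $J_2$ and $J_3$.
\end{proof}

\subsection{Construction of the quaternionic K\"ahler metrics}
We shall use the following observation. If $v^0,\dots,v^3$ is an orthonormal coframe
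of a Euclidean 4-space and $u>0$, then on the sum of $H$ with that space the forms
\begin{equation}\label{triple}
u\,\omega_i+v^0\wedge v^i+v^j\wedge v^k
\end{equation}
are the fundamental forms of a quaternion hermitian structure for the metric
$ug_H+(v^0)^2+\dots+(v^3)^2$.

\begin{thrm}\label{qk}
Let $M^{4n+3}$ be a qc Einstein manifold, with $S$ constant if $n=1$. Let $a$ be a
constant, with $a>0$ if $S\le0$. Put $w=\frac12Su+au^2$, and let
$\mathbb I\cong\mathbb R$ be the open interval where $u>0$ and $w>0$. Then
\[
g=u\,g_H+w\,(\eta_1^2+\eta_2^2+\eta_3^2)+\frac{du^2}{4w}
\]
is a quaternionic K\"ahler metric on $M\times\mathbb I$. Its fundamental 4-form is
$\Phi=\sum_sF_s\wedge F_s$, where locally
\[
F_i=u\,\omega_i+w\,\eta_j\wedge\eta_k-\tfrac12\,\eta_i\wedge du ,
\]
and its Ricci tensor is $Ric=-4(n+3)a\,g$.
\end{thrm}

\begin{proof}
The $F_i$ have the form \eqref{triple} with $v^0=du/(2\sqrt w)$ and
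$v^s=\sqrt w\,\eta_s$. A rotation of $\eta$ rotates $F$ and fixes $g$ and $\Phi$, so
we have a global almost quaternion hermitian structure. Choose $\eta$ as in
Proposition~\ref{flat} and set $A=2au\,\eta$. By \eqref{streq},
\begin{equation}\label{key}
dA+\tfrac12A\times A
=2a\,du\wedge\eta+4au\,\omega+(aSu+2a^2u^2)\,\eta\times\eta=4a\,F .
\end{equation}
For $a\ne0$, the Bianchi identity of $A$ gives $dF+A\times F=0$. For $a=0$ the same
equation holds because $A=0$ and $F=\frac12d(u\eta)$. By Lemma~\ref{hitchin} the
structure is quaternionic K\"ahler, with connection forms $A_s$. Comparing
\eqref{key} with \eqref{einstein} for $m=n+1$ gives $\nu=-4a$ and
$Ric=-4(n+3)a\,g$.
\end{proof}

\section{Qc Einstein structures and $Spin(7)$-holonomy metrics}

If $F_1,F_2,F_3$ are the fundamental forms of a quaternion hermitian structure on a
Euclidean 8-space, then $F_1^2+F_2^2-F_3^2$ is twice a Cayley form for the same
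metric \cite{BH}. Fern\'andez \cite{Fer} showed that a $Spin(7)$-structure with
closed Cayley form is parallel, so that its metric has holonomy contained in
$Spin(7)$.

\begin{thrm}\label{spin}
Let $M^7$ be a qc Einstein manifold with constant $S$. Let $a$ be a constant, with
$a<0$ if $S\le0$. Put
\[
w=\frac{Su^{5/3}-2a}{10\,u^{2/3}},
\]
and let $\mathbb I\cong\mathbb R$ be the open interval where $u>0$ and $w>0$. Then
\[
g=u\,g_H+w\,(\eta_1^2+\eta_2^2+\eta_3^2)+\frac{du^2}{36w}
\]
is a metric on $M\times\mathbb I$ with holonomy contained in $Spin(7)$. Its parallel
$Spin(7)$-form is $\Psi=(F_1^-)^2+(F_2^-)^2-(F_3^-)^2$, where locally
\[
F_i^-=u\,\omega_i+\epsilon_i\big(w\,\eta_j\wedge\eta_k+\tfrac16\,\eta_i\wedge du\big),
\qquad(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,-1,1).
\]
\end{thrm}

\begin{proof}
The $F_i^-$ have the form \eqref{triple} with $v^0=-du/(6\sqrt w)$ and
$v^s=\epsilon_s\sqrt w\,\eta_s$. So $\frac12\Psi$ is a Cayley form for $g$. The forms
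\[
\Omega=\sum_s\omega_s^2,\quad
\chi=\sum_{(ijk)}\omega_i\wedge\eta_j\wedge\eta_k,\quad
\sigma=\sum_s\omega_s\wedge\eta_s,\quad
\tau=\eta_1\wedge\eta_2\wedge\eta_3
\]
are unchanged by rotations of $\eta$. Since $H$ has rank four,
$\omega_s^2=\frac13\Omega$, and expanding the squares gives
\begin{equation}\label{psi}
\Psi=\tfrac13u^2\,\Omega-2uw\,\chi+\tfrac13\,du\wedge(u\sigma-w\tau).
\end{equation}
In particular, $\Psi$ is globally defined.

Choose $\eta$ as in Proposition~\ref{flat}. Then \eqref{streq} gives
\[
d\tau=2\chi,\qquad \sum_s\eta_s\wedge d\eta_s=2\sigma+3S\tau,\qquad
\sum_sd\eta_s\wedge d\eta_s=4\Omega+4S\chi .
\]
The third form is the differential of the second, whence $d\sigma=2\Omega-S\chi$.
The function $f=\frac15au^{1/3}-\frac1{60}Su^2$ satisfies $f'=-\frac13w$ and
$2f-\frac16Su^2=-2uw$. Therefore \eqref{psi} says that
\[
\Psi=d\big(\tfrac16u^2\sigma+f\tau\big).
\]
Thus $\Psi$ is closed, and hence parallel.
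\end{proof}

\section{A qc Einstein structure with non-constant qc scalar curvature}

We show that the assumption on $S$ in dimension seven does not follow from the
Einstein condition. The seven dimensional quaternionic Heisenberg group has a coframe
$dx,\ v=(v^1,v^2,v^3),\ \tilde\eta$ with
\[
dv=0,\qquad d\tilde\eta=2\,dx\wedge v+v\times v .
\]

\begin{prop}\label{example}
On the half-space $x>0$, the form $\eta=\tilde\eta/x$ defines a qc Einstein structure
with $S=-3/(2x)$.
\end{prop}

\begin{proof}
Put
\[
\bar v=v-\tfrac12\eta,\qquad
\omega=\tfrac1x\big(dx\wedge\bar v+\tfrac12\bar v\times\bar v\big),\qquad
\gamma=-\tfrac1x\big(v+\tfrac12\eta\big),\qquad S_0=-\tfrac3{2x}.
\]
Differentiating $\eta$ gives
$d\eta=2\omega+\frac1x\,v\times\eta-\frac1{4x}\,\eta\times\eta$, that is,
\[
d\eta+\gamma\times\eta=2\omega+\tfrac{S_0}2\,\eta\times\eta .
\]
Hence the vector fields dual to $\eta$ and annihilated by $dx$ and $\bar v$ satisfy
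\eqref{reeb}, and $\omega$ is the triple of fundamental forms. On $H$ we have
$d\gamma=-\frac1{2x^2}\,v\times v=-\frac12\gamma\times\gamma$, so the curvature of
$\gamma$ vanishes on $H$.

The map $\beta\mapsto\beta\times\eta$ is injective on $\mathbb R^3$-valued 1-forms.
Comparison with \eqref{general} therefore gives $\gamma=\alpha+\frac12(S+S_0)\eta$,
and then $2\rho|_H=-(S+S_0)\,\omega|_H$. So the structure is qc Einstein, and the
trace formula in \eqref{rho} forces $S=S_0$.
\end{proof}

\begin{rmrk}
Theorem~1.1 of \cite{IMV2} asserts that $S$ is constant on every seven dimensional qc
Einstein manifold. The last step of its proof uses a list of the conformal factors
that make the Heisenberg structure qc Einstein, and the factor in
Proposition~\ref{example} is not on that list. No result of \cite{IMV2} is used in
the present paper.
\end{rmrk}

\end{document}
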